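\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Area}{\mathrm{Area}}

\title[Cusp Volumes of Alternating Knots on Surfaces]{Genus-Independent Bounds on Cusp Volumes of Alternating Knots on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a hyperbolic knot with a weakly generalized alternating projection on a surface in a closed 3-manifold. Suppose the projection is weakly twist reduced, with disk regions, representativity greater than four, and twist number $t$. We prove that the cusp volume of $K$ lies between $t/18$ and $14t$, whatever the surface and the manifold. This removes the genus from bounds of Bavier and improves his lower constant by more than seventeen orders of magnitude. For usual alternating knots, the cusp area exceeds $0.15\,t$.

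The lower bound comes from an estimate on cusp shapes which also holds for links. We prove it by combining mass transport with a length--area inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The complement of a hyperbolic knot $K$ in a closed 3-manifold $Y$ has a unique maximal cusp. Its volume $CV(K)$ is an invariant of the knot, and it controls the lengths of slopes and hence Dehn filling. One would like to estimate it from a diagram.

For alternating diagrams the relevant quantity is the twist number $t$. Lackenby showed that $t$ determines the volume of a hyperbolic alternating link in $S^3$ up to a bounded factor \cite{Lac04}. Futer, Kalfagianni, and Purcell obtained diagrammatic bounds on the cusp volumes of 2-bridge knots and closed 3-braids \cite{FKP10}. Lackenby and Purcell \cite{LP} then proved that the cusp area $2CV(K)$ of any hyperbolic alternating knot lies between $2.278\times10^{-19}(t-2)$ and $10\sqrt3\,(t-1)$.

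Howie and Purcell \cite{HP} developed the geometry of weakly generalized alternating knots, which alternate on a surface $F\subset Y$. Bavier \cite{Bav} extended the method of \cite{LP} to these knots. Write $\chi=\chi(F)$. Assuming that $\chi\le0$, that $Y\setminus N(F)$ is atoroidal, and that the projection is weakly twist reduced with edge representativity greater than two and representativity greater than four, he proved
\[
\frac{5.8265514\times10^{-7}}{2\,(120-\chi)^6}\,(t-\chi)\le CV(K)\le\frac{(360t-3\chi)^2}{t}.
\]
The coefficient on the left is below $10^{-19}$, and it tends to zero as the genus grows.

We show that the genus is irrelevant and that the constants are of moderate size. Call a weakly generalized alternating projection \emph{admissible} if it is weakly twist reduced, its regions are disks, and its representativity is greater than four. These terms are recalled in Section 2.

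\begin{thm}\label{thm:main}
Let $K$ be a hyperbolic knot in a closed, orientable, irreducible 3-manifold $Y$. Suppose that $K$ has an admissible projection with twist number $t$ on a surface of Euler characteristic $\chi$. Then
\[
\frac{t^2}{\sqrt2\,\pi\,(3t-\chi)}\le CV(K)\le\frac92\,(2t-\chi).
\]
In particular,
\[
\frac{t}{18}<CV(K)<14\,t .
\]
\end{thm}

Bavier's hypotheses imply that the regions are disks and that $K$ is hyperbolic \cite{Bav,HP}. So Theorem \ref{thm:main} covers all of his knots, and it needs no further condition on edge representativity. It also covers $F=S^2$, where it shows that the cusp area of a hyperbolic alternating knot exceeds $0.15\,t$.

The lower bound is a consequence of a result on cusp shapes. For a hyperbolic link $L$ with cusps $C_j$ and meridians $\mu_j$, put
\[
m(L)=\sum_j\frac{\Area(\partial C_j)}{\ell(\mu_j)^2}.
\]
This does not depend on the sizes of the cusps.

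\begin{thm}\label{thm:shape}
Let $L\subset Y$ be a hyperbolic link with an admissible projection having $c$ crossings and twist number $t$, and let $m=m(L)$.
\begin{enumerate}
\item We have $\displaystyle m\ge\frac{t^2}{\pi(3t-\chi)}>\frac{t}{4\pi}$.
\item If no twist region has more than $k$ crossings, then $\displaystyle m\ge\frac{2t}{\pi(1+\sqrt k)}\cdot\frac{c}{c-\chi}$.
\item If the projection has no bigons, then $m^2+c^2\le\pi(c-\chi)\,m$.
\end{enumerate}
\end{thm}

By Shimizu's lemma, the cusps on which every meridian has length one are embedded and disjoint. So $L$ has a system of cusps of total volume greater than $t/(8\pi)$. The bounds of \cite{LP} and \cite{Bav} are for knots only.

Like those papers, we use the fact that the two checkerboard surfaces have distant boundary slopes, an idea that goes back to \cite{ACFGK}. We do not pack horoballs, however. We bound the area covered by certain isometric disks from above by mass transport, in the sense of \cite{BLPS}, and from below by a length--area argument. This requires new surfaces. One of the two operations that produce them is a variant of the twisting of \cite{LPtw}.

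\subsection{Slope Lengths on the Cusp}

\begin{cor}\label{cor:slope}
Let $K$ be as in Theorem \ref{thm:main}. On the maximal cusp, every non-meridian slope $\sigma$ has $\ell(\sigma)>t/11$. If $F$ is a sphere or a torus, then $\ell(\sigma)>t/8$.
\end{cor}

\subsection{Dehn Filling Applications}
By \cite[Theorem 1.1]{FKP08}, filling along a slope of length $\ell>2\pi$ gives a hyperbolic manifold and retains at least the fraction $(1-(2\pi/\ell)^2)^{3/2}$ of the volume. This fraction exceeds $1/2$ when $\ell>114/11$, which gives the following.

\begin{cor}
Let $K$ be as in Theorem \ref{thm:main}, with $t\ge114$. Then every non-meridional surgery on $K$ is hyperbolic, with volume at least $\frac12\mathrm{vol}(Y\setminus K)$.
\end{cor}

The corresponding threshold in \cite{Bav} is about $2.3\times10^{10}(120-\chi)^6$.

\subsection{Sharpness}
Theorem \ref{thm:main} determines the order of $CV(K)$, but we have not found the optimal constants. On the sphere, the upper bound of \cite{LP} remains slightly better than ours. The method itself loses little: for the Borromean rings $m=c=6$, and Theorem \ref{thm:shape}(3) reads $72\le24\pi$. So the constant $\pi$ there cannot be lowered below $3$. We do not treat representativity exactly four.

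\subsection{Organization and outline}
Section 2 contains the definitions and the construction of our surfaces, whose main property is stated as Theorem \ref{thm:mark}. In Section 3 we assume that theorem and prove the results above. Section 4 studies lifts of a checkerboard surface, and Section 5 proves Theorem \ref{thm:mark}.

\section{Definitions}

\subsection{Weakly Generalized Alternating Knots}
We follow \cite{HP}. Let $F$ be a closed, connected, orientable surface in $Y$, with $Y=S^3$ if $F$ is a sphere. Let $\pi(L)$ be a link diagram on $F$.

\begin{defn}
The diagram is \emph{weakly prime} if each disk in $F$ whose boundary meets it twice contains only a simple arc of it. On the sphere, we ask this of the disk or of its complement. The \emph{representativity} is the least number of times the diagram meets the boundary of a compressing disk for $F$, and is infinite if there is no such disk. The diagram is \emph{weakly generalized alternating} if it is alternating, weakly prime and checkerboard colorable, each component has a crossing, and the representativity is at least four.
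\end{defn}

\begin{defn}
A \emph{twist region} is a maximal string of bigons, or a crossing on no bigon. The \emph{twist number} is the number of twist regions. The diagram is \emph{weakly twist reduced} if, whenever the boundary of a disk in $F$ meets it in exactly two crossings, a string of bigons joins these crossings, either filling the disk or lying outside it.
\end{defn}

From now on $\pi(L)$ is admissible and $Y\setminus L=\bH^3/\Gamma$. The twist regions have $n_1,\dots,n_t$ crossings. Collapsing each of them to a point leaves a cellular graph with $t$ vertices and $2t$ edges, so
\begin{equation}\label{eq:chi}
-\chi<t.
\end{equation}

\subsection{The Universal Cover}
Let $R$ and $B$ be the red and blue checkerboard surfaces. We use two results from \cite[Section 3]{HP}. First, $R$ and $B$ are $\pi_1$-essential. Second, cutting $Y\setminus L$ along them gives $Y\setminus N(F)$, with a copy of the diagram on each boundary component $F^\pm$ and with the crossings as ideal vertices.

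Each region of the diagram gives an ideal polygon. Its \emph{sides} are the crossing arcs of the crossings around the region, and its \emph{corners} correspond to the diagram edges around the region. Orient each diagram edge from undercrossing to overcrossing. The side belonging to a crossing $x$ then appears on $F^+$ as the edge of the region leaving $x$, and on $F^-$ as the edge entering $x$.

Lifts of these polygons to $\bH^3$ are \emph{faces}, lifts of $R$ and $B$ are \emph{walls}, and parabolic fixed points are \emph{ideal points}. The red walls cut $\bH^3$ into \emph{chambers}, and the blue faces cut the chambers into \emph{polyhedra}. Walls are planes, so chambers and polyhedra are simply connected. Each boundary component of a polyhedron covers $F^+$ or $F^-$. We write $\tilde F$ for the universal cover of $F$.

\begin{lem}\label{lem:poly}
\begin{enumerate}
\item A closed curve on a polyhedron that meets at most four edges lifts to a closed curve in $\tilde F$.
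\item In $\tilde F$, and on any polyhedron, a red and a blue face share at most one edge.
\item If two red faces of a polyhedron share two vertices, then their common vertices are exactly those of one maximal string of blue bigons between them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of the curve is null-homotopic in $Y\setminus N(F)$. Suppose it is essential in $F$. The loop theorem \cite[Chapter 4]{Hem} gives a compressing disk whose boundary is obtained from the curve by cutting and pasting at double points. This boundary meets the diagram at most four times, which is impossible.

(2) By (1) we may work in $\tilde F$. A simple curve through the two regions and two common edges projects to an embedded, null-homotopic curve in $F$ crossing two different edges. This contradicts weak primeness.

(3) On the sphere this is the twist reduced condition. Otherwise work in the plane $\tilde F$, with the graph that has a node in each red region and an edge through each crossing. Two common crossings give a cycle of length two bounding a disk $D$. Let $g\ne1$ be a deck transformation. It cannot preserve the pair of nodes of $\partial D$. So if an edge of $g\partial D$ lay in $D$, then $g\partial D$ would have a node in the interior of $D$, and we would get $gD\subset D$. This is impossible.

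Thus $D$ meets its translates only in nodes, and after a small push it embeds in $F$. So the two crossings are joined in $F$ by a string of blue bigons. The lift of this string at one crossing runs between our two regions. It ends at the other crossing, again because no $g\ne1$ preserves the pair.
\end{proof}

As $L$ is hyperbolic, $\pi(L)$ is not the standard diagram of a $(2,n)$ torus link. It follows from (2) that the four faces at a vertex are distinct and that no crossing meets bigons of both colors. It also follows that a region of $\tilde F$ beside a string of bigons has a crossing not on that string. From now on, a \emph{string} is a maximal string of blue bigons on a polyhedron.

The walls through an ideal point $v$ cut a small horosphere into a square \emph{grid}; see \cite{Lac00,HP}. Number the diagram edges along the relevant component periodically as $e_k$, $k\in\bZ$. The grid has coordinates $(a,b)\in\bZ^2$ with the following properties. The red segment from $(a,b)$ to $(a,b+1)$ and the blue segment from $(a,b)$ to $(a+1,b)$ are corners corresponding to $e_{a+b}$. The meridian acts by $(a,b)\mapsto(a-1,b+1)$. A \emph{column} lies between consecutive red lines, and a \emph{row} between consecutive blue lines.

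\subsection{Tubes}
Call a twist region with $n\ge2$ crossings \emph{red} if its bigons are blue. Lifts of its crossing arcs are \emph{twist arcs}. A red face $f_0$ beside it has $n$ consecutive twist arcs as sides. These join a \emph{chain} of ideal points $v_0,\dots,v_n$, and the corners at $v_1,\dots,v_{n-1}$ are called \emph{inner}.

In one polyhedron adjacent to $f_0$, the points $v_1,\dots,v_n$ are the vertices of a string. In the other, $v_0,\dots,v_{n-1}$ are. Passing repeatedly to the red face opposite a string, we obtain ideal points $v_i$, red faces $f_i$ and polyhedra $P_i$, for $i\in\bZ$, such that
\begin{itemize}
\item $f_i$ has the chain $v_i,\dots,v_{i+n}$;
\item $f_i$ and $f_{i+1}$ are faces of $P_i$, on either side of a string with vertices $v_{i+1},\dots,v_{i+n}$.
\end{itemize}
We call this a \emph{tube}. The faces $f_{-n},\dots,f_0$ meet the grid at $v_0$ in $n+1$ consecutive red segments of one row. An element of $\Gamma$ reversing a tube would have a square fixing a face, and $\Gamma$ is torsion free. So we can direct the tubes $\Gamma$-invariantly.

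The points $v_0$ and $v_1$ are joined by a \emph{stack} of $n$ twist arcs in one blue wall, separated by $n-1$ bigons. In order, these arcs are sides of $f_0,f_{-1},\dots,f_{1-n}$. Across the blue wall they are sides of $n$ faces of another tube.

\subsection{Reglued Checkerboard Surfaces}
Let $J$ be a set of twist regions, each with at least four crossings. Take a first and a second copy of every red face in $\bH^3$, and glue them as follows. In (1) and (2), first copies are glued to first copies and second to second.
\begin{enumerate}
\item Glue sides that are not twist arcs as they are glued in $R$.
\item \emph{Zip} each red twist region not in $J$. That is, in each of its stacks, glue the face at the $j$th arc on one side of the blue wall to the face at the $(n+1-j)$th arc on the other side.
\item \emph{Close} each red twist region in $J$. That is, in each of its tubes, cut $f_i$ along the chord $v_iv_{i+n}$ and discard the part containing the chain's twist arcs. For each residue $k$ modulo $n$, take an infinite ideal polygon, called a \emph{strip}, bounded by the two paths of chords with $i\equiv k$ and with $i\equiv k+2$. Glue it to the first copies of the $f_i$ with $i\equiv k$ and to the second copies of the $f_i$ with $i\equiv k+2$.
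\end{enumerate}
Since $n\ge4$ in (3), the indices of two corners of a strip never differ by $\pm1$ modulo $n$.

The result is a surface $\tilde R_J$ without boundary on which $\Gamma$ acts freely, and $R_J=\tilde R_J/\Gamma$ has finite type. We call the components of $\tilde R_J$ \emph{sheets}. A \emph{vertex} of a sheet is a class of corners joined by the gluing. It lies over an ideal point, and it passes through the rows of the grid there once each, in order. Zipping glues inner corners to inner corners. A vertex is \emph{meridional} if it consists of inner corners, and \emph{longitudinal} otherwise.

\begin{thm}\label{thm:mark}
Each sheet of $\tilde R_J$ is a plane, and its vertices lie over distinct ideal points. Moreover, one can assign to each ideal point $v$ a list of at most two red twist regions, with repetition allowed, so that the following holds. For every $J$, some vertices of $\tilde R_J$ can be marked in such a way that
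\begin{enumerate}
\item each sheet has at most one unmarked vertex;
\item over $v$ there are at most $4$ marked longitudinal vertices and at most $2\sum(n_i-1)$ marked meridional vertices, the sum being over the listed regions not in $J$.
\end{enumerate}
\end{thm}

The marking is not $\Gamma$-invariant. Exchanging the colors gives a surface $B_J$ with the same properties, and we put $\Sigma_J=R_J\sqcup B_J$.

Triangulate the faces equivariantly, triangulate each strip by a zigzag with one triangle for each chord, and collapse bigons. Straightening the triangles gives a pleated map $\Sigma_J\to Y\setminus L$ of area $2\pi|\chi(\Sigma_J)|$. By Theorem \ref{thm:mark} this map is $\pi_1$-injective and boundary $\pi_1$-injective.

\subsection{Cusp Volume and Area}
A cusp $C$ has volume $\frac12\Area(\partial C)$. We use two known results.

\begin{thm}[Adams \cite{Ad}]\label{thm:adams}
Every slope on a maximal cusp of an orientable hyperbolic 3-manifold has length at least $1$. The length is at least $2^{1/4}$ unless the manifold is the complement of the figure-eight knot or of $5_2$.
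\end{thm}

\begin{thm}[{Agol \cite[Theorem 5.1]{Ag}; see also \cite{Lac00}}]\label{thm:six}
If a punctured surface $S$ is mapped essentially to a hyperbolic 3-manifold with its punctures in an embedded cusp $C$, then the loops around its punctures have total geodesic length at most $6|\chi(S)|$ on $\partial C$.
\end{thm}

\section{Cusp Volumes of Weakly Generalized Alternating Knots}

In this section we assume Theorem \ref{thm:mark}. We measure lengths on the cusp tori whose meridians have length one. Their total area is $m=m(L)$. The \emph{length} of a puncture of $\Sigma_J$ is the length of the corresponding translation.

\begin{lem}\label{lem:count}
We have $|\chi(\Sigma_J)|=2\bigl(\sum_{i\notin J}n_i+2|J|-\chi\bigr)$. The meridional punctures have total length $4\sum_{i\notin J}(n_i-1)$. The longitudinal punctures have total length at least $4\sqrt{m^2+(t-|J|)^2}$.
\end{lem}

\begin{proof}
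The $c+\chi$ regions have $4c$ sides in all, so one copy of them consists of $2(c-\chi)$ triangles. Closing a region removes $n-1$ triangles at each of its two chains and adds one for each chord. This gives the first formula.

Put an ideal point at $\infty$, with meridian $z\mapsto z+1$. The \emph{displacement} of a corner there is the difference between the far ends of its two sides. The translation of a puncture is the sum of the displacements of its corners. By the description of the grid, the red displacement at any diagram edge exceeds the blue one by $1$. A bigon has displacement $0$, so red inner corners have displacement $1$ and blue inner corners have displacement $-1$. A zipped region has $4(n-1)$ inner corners in $\Sigma_J$. This gives the second formula.

On the $j$th component of $L$, each copy has one red and one blue longitudinal puncture. Their translations $\tau_j^R$ and $\tau_j^B$ are longitudes, so both have imaginary part $\pm m_j$, where $m_j$ is the area of the $j$th torus. If $J$ is empty, they use every corner that is not inner. So $\tau_j^R-\tau_j^B$ is the number of edges of the component lying on no bigon, and these numbers sum to $2t$.

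A strand passing through a closed red region uses the corners of $f_0$ and $f_{-n}$ at $v_0$. Compared with the zipped case, it picks up the reverse of an inner corner, so $\tau^R_j$ drops by $1$. Likewise a closed blue region raises $\tau_j^B$ by $1$. Hence $\sum_j(\tau_j^R-\tau_j^B)=2(t-|J|)$. Finally,
\[
|\tau_j^R|+|\tau_j^B|\ge\sqrt{4m_j^2+(\tau_j^R-\tau_j^B)^2},
\]
and we sum over $j$ and over the two copies.
\end{proof}

Fix $0<s\le1$. Give a vertex $\xi$ the \emph{scale} $s_\xi=s$ if it is meridional, and $s_\xi=1$ otherwise. Let $\ell_s(J)$ be the sum, over the punctures of $\Sigma_J$, of scale times length. We allow $J$ to be random, and write $\bE$ for expectation.

\begin{prop}\label{prop:area}
Suppose that, over each ideal point, the sum of $s_\xi^2$ over the marked vertices of $\tilde R_J\sqcup\tilde B_J$ has expectation at most $\kappa$. Then
\[
(\bE\,\ell_s(J))^2\le\pi\kappa\,m\;\bE\,|\chi(\Sigma_J)|.
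\]
\end{prop}

\begin{proof}
For an ideal point $v$, let $y_v$ be the Euclidean height in an upper half-space model with $v$ at infinity and meridian of length one. For a vertex $\xi$ over $v$ put $y_\xi=s_\xi y_v$. Let $U_\xi\subset\bH^3$ be the set where $y_{\xi'}>y_\xi$ for some other vertex $\xi'$ of the same sheet.

Take coordinates $(x,x',y)$ with $y=y_\xi$, in which the stabilizer of $\xi$ translates along the $x$-axis. Its translation length $l_\xi$ is the scale times the length of the puncture. The set $U_\xi$ is a union of Euclidean half-balls of bounded radii. Let $D_\xi$ be the union of their base disks, and let $H_\xi(x)$ be the supremum of their heights over a given value of $x$. The slice of $D_\xi$ over $x$ has length at least $2H_\xi(x)$. Below, $\sum_\xi$ runs over one vertex for each puncture of $\Sigma_J$.

\emph{Step 1: mass transport.} Let $\delta>0$ and $\psi(y)=\min(y,s)^{2+\delta}$. Fix $q\in\bH^3$. On each sheet some vertex maximizes $y_\xi(q)$, and $q\notin U_\xi$ for that vertex. At most one vertex of the sheet is unmarked. So the sum of $\psi(y_\xi(q))$ over the vertices with $q\in U_\xi$ is at most the sum over the marked vertices. Since $\psi(s_\xi y)\le s_\xi^2\min(y,1)^{2+\delta}$, summing over all sheets gives
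\[
\bE\sum_{\{\xi\,:\,q\in U_\xi\}}\psi(y_\xi(q))\le\kappa\sum_v\min(y_v(q),1)^{2+\delta}.
\]
Both sides are $\Gamma$-invariant. Integrating over $\bH^3/\Gamma$ and unfolding, we get
\[
\bE\sum_\xi\int_{U_\xi/\bZ}\psi(y)\,\frac{dx\,dx'\,dy}{y^3}\le\kappa m\Bigl(\frac1\delta+\frac12\Bigr).
\]
Multiply by $\delta$ and let $\delta\to0$. Over each point of $D_\xi$ the integral in $y$, multiplied by $\delta$, tends to $1$. By Fatou's lemma,
\begin{equation}\label{eq:mass}
\bE\sum_\xi\int_0^{l_\xi}2H_\xi(x)\,dx\le\bE\sum_\xi\Area(D_\xi/\bZ)\le\kappa m.
\end{equation}

\emph{Step 2: area of the surface.} Let $x_0$ not be the $x$-coordinate of an ideal point, and let $y_0>H_\xi(x_0)$. We claim that the sheet of $\xi$ has a point mapping to the line $x=x_0$, $y=y_0$.

Some triangle at $\xi$ has its other two vertices on opposite sides of the plane $x=x_0$. Follow its intersection with this plane down from infinity, and continue through successive triangles of the sheet. These move steadily away from the triangles at $\xi$ in the dual tree. None has a vertex over $v$, so the path never ends.

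If the path stayed above height $y_0$, it would cross infinitely many edges meeting the horoball $y\ge y_0$. Such edges fall into finitely many orbits under the stabilizer of $v$. So some element fixing $v$ would carry one edge on the path to another. It would preserve the sheet and fix $\xi$. This is impossible, since the two edges are at different distances from the triangles at $\xi$. The claim follows.

At the point just found, $y_\xi$ is larger than $y_{\xi'}$ for every other vertex of the sheet. Let $\Omega_\xi$ be the part of the sheet where this holds. These parts are disjoint. The projection $(x,x',y)\mapsto(x,y)$ to $\bH^2$ does not increase area, so
\[
\Area(\Omega_\xi/\bZ)\ge\int_0^{l_\xi}\int_{H_\xi(x)}^\infty\frac{dy\,dx}{y^2}.
\]
Therefore
\begin{equation}\label{eq:area}
\sum_\xi\int_0^{l_\xi}\frac{dx}{2H_\xi(x)}\le\pi|\chi(\Sigma_J)|.
\end{equation}
The Cauchy--Schwarz inequality applied to \eqref{eq:mass} and \eqref{eq:area} finishes the proof.
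\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
(1) Let $s=t/(2t-\chi)$. This is at most $1$, because $t\ge2$ on the sphere. Leave the $i$th region out of $J$ with probability $\theta_i$, where $\theta_i=1$ if $n_i\le3$ and $\theta_i=(2+s)/(2+n_is)$ otherwise. In either case,
\[
\theta_i(n_i-1)s\le2+s\le\theta_i(2+n_is).
\]
By Theorem \ref{thm:mark} and the first inequality, we may take
\[
\kappa=2\bigl(4+4s(2+s)\bigr)=8(1+s)^2.
\]
By Lemma \ref{lem:count}, $\bE\,\ell_s(J)\ge4\Lambda$ and $\bE\,|\chi(\Sigma_J)|=2X$, where
\[
\Lambda=\sum_i\theta_i\bigl(1+(n_i-1)s\bigr),\qquad X=\sum_i\bigl(2+\theta_i(n_i-2)\bigr)-\chi.
\]
Proposition \ref{prop:area} now gives
\begin{align*}
\pi(1+s)^2m\ge\frac{\Lambda^2}{X}\ge2s\Lambda-s^2X
&=\sum_i\bigl(s\theta_i(2+n_is)-2s^2\bigr)+s^2\chi\\
&\ge2st-s^2(t-\chi).
\end{align*}
With our value of $s$ this says $\pi m\ge t^2/(3t-\chi)$. The strict inequality in (1) follows from \eqref{eq:chi}.

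(2) Take $J=\emptyset$ and $s=1/(1+\sqrt k)$. Then we may take $\kappa=8(1+(k-1)s^2)=16s\sqrt k$. Also $|\chi(\Sigma_J)|=2(c-\chi)$ and $\ell_s(J)\ge4s(t\sqrt k+c)$. Apply Proposition \ref{prop:area} and use $(t\sqrt k+c)^2\ge4tc\sqrt k$.

(3) Take $J=\emptyset$. There are no meridional vertices, so we may take $\kappa=8$, and $\ell_s(J)\ge4\sqrt{m^2+c^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be the length of the meridian on the maximal cusp, and let $h=wm$. Then $2CV(K)=w^2m=wh$.

If $w\ge2^{1/4}$, the lower bound follows from Theorem \ref{thm:shape}(1). Otherwise $Y\setminus K$ is one of the two manifolds in Theorem \ref{thm:adams}. Their boundary slopes are $0,\pm4$ and, up to a common sign, $0,4,10$ \cite{HT}. The slopes of $R$ and $B$ have intersection number $2c$, so $t\le c\le5$. The claimed bound is then less than $1/2$. But a maximal cusp always has volume at least $\sqrt3/2$, by \cite[Lemma 2.8]{LP} applied to an arc of length zero.

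For the upper bound, Theorem \ref{thm:six} and Lemma \ref{lem:count} give
\[
\sqrt{h^2+(t-|J|)^2w^2}\le3(t-\chi)+3|J|+(3-w)\sum_{i\notin J}(n_i-1).
\]
If $w\le3$, let $J$ contain all regions with at least four crossings. As $w(3-w)\le9/4$, we get
\[
wh\le9(t-\chi)+9|J|+\tfrac92(t-|J|)\le9(2t-\chi).
\]
If $w>3$, let $J=\emptyset$. Then $2twh\le h^2+t^2w^2\le9(t-\chi)^2$, so $wh\le9(t-\chi)$ by \eqref{eq:chi}. The last statement of the theorem also follows from \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slope}]
We have $\ell(\sigma)\ge h=wm$. If $w\ge2^{1/4}$, apply Theorem \ref{thm:shape}(1), noting that $2^{1/4}/(4\pi)>1/11$ and $2^{1/4}/(3\pi)>1/8$. Otherwise $t\le5$ and $\ell(\sigma)\ge1$.
\end{proof}

\section{Red Walls and Panels}

The chambers and red walls are the nodes and edges of a tree $T$. Within a chamber $Q$, the polyhedra and blue faces also form a tree. A red wall $W$ bounding $Q$ is itself a tree of faces. Sending each face to the adjacent polyhedron of $Q$ is locally injective by Lemma \ref{lem:poly}(2), so it is an embedding of trees. In particular, $W$ meets a polyhedron in at most one face.

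It follows that the red walls through an ideal point $v$ form a line $\lambda_v$ in $T$. Likewise each column at $v$ gives a line of polyhedra in its chamber, and the faces of a wall at $v$ form a line. So distinct vertices of a polyhedron are distinct ideal points.

For a tube, the walls $W_i\supset f_i$ and the chambers $Q_i\supset P_i$ form a line in $T$. The point $v_j$ is a vertex of $P_j$ but not of $f_{j+1}$, and a vertex of $P_{j-n-1}$ but not of $f_{j-n-1}$. So $\lambda_{v_j}$ meets the line of the tube exactly in the path from $Q_{j-n-1}$ to $Q_j$. Hence the $v_j$ are distinct, and
\begin{equation}\label{eq:lines}
\lambda_{v_i}\cap\lambda_{v_j}\ \text{ lies in the line of the tube whenever }|i-j|\ne0,\,n+1 .
\end{equation}

The next lemma uses the crossing argument for squares found in \cite{Lac04,HP}.

\begin{lem}\label{lem:cross}
Let $\beta$ be a blue face between polyhedra $P$ and $\bar P$, and let $\alpha,\alpha'$ be sides of $\beta$ with no common vertex. Suppose the red faces of $P$ at $\alpha$ and $\alpha'$ share a vertex. Then the red faces of $\bar P$ at $\alpha$ and $\alpha'$ share no vertex, and $\beta$ is the only blue face of $\bar P$ adjacent to both.
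\end{lem}

\begin{proof}
By Lemma \ref{lem:poly}(2), a vertex shared by either pair does not lie on $\beta$. So it is enough to rule out a second blue face $\beta'$. Draw a closed curve on $P$ through $\beta$, the two red faces and their common vertex. Draw another on $\bar P$ through $\beta$, the two red faces and $\beta'$. By Lemma \ref{lem:poly}(1), both lift to closed curves in $\tilde F$ through one lift of the region of $\beta$.

The sides $\alpha,\alpha'$ belong to two crossings of this region that are not consecutive. One curve uses the two edges leaving these crossings, and the other uses the two edges entering them. These four edges are distinct and alternate, so the curves cross once in the region. The four red regions are distinct by Lemma \ref{lem:poly}(2), and the first curve meets no other blue region. So the curves cross exactly once, which is impossible in $\tilde F$.
\end{proof}

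Cut the red walls along all twist arcs, and call the components \emph{panels}.

\begin{lem}\label{lem:overlap}
Let $W$ and $W'$ be distinct red walls bounding the same chamber. If two ideal points $u,u'$ lie on one panel of $W$ and also on $W'$, then they lie on one chain of that panel.
\end{lem}

\begin{proof}
If $u$ and $u'$ lie on one face of the panel, apply Lemma \ref{lem:poly}(3). Suppose they do not. Take a shortest path of faces in the panel from a face $f$ at $u$ to a face at $u'$. The first and last of the adjacent polyhedra in the chamber meet $W'$. Hence so do all of them, and so do the blue faces between them.

The first of these blue faces has a side $\alpha$ on $f$ and a side $\alpha'$ on $W'$. By Lemma \ref{lem:cross} these sides share a vertex $z$, and $z\ne u$ because the path is shortest. By Lemma \ref{lem:poly}(3), $u$ and $z$ are vertices of a string between $f$ and a face of $W'$. Only one vertex of that string is not an inner corner of $f$. As $\alpha$ is not a twist arc, this vertex is $z$. So $u$ is inner.

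In the same way, $u'$ is an inner corner on a string between $W$ and $W'$. Since $z$ is not inner, the argument above shows that $z$ and $u'$ lie on one face. Thus $z$ is an end of two different chains of the panel, and both of their tubes contain $W'$. If $W$ is the line $a$ in the grid at $z$, then one of these tubes continues to the line $a+1$ and the other to the line $a-1$. These cannot both be $W'$.
\end{proof}

\begin{lem}\label{lem:stack}
Let $u$ and $u'$ be the ends of a stack. A panel containing both has an arc of the stack as a side. No strip has corners at both.
\end{lem}

\begin{proof}
By \eqref{eq:lines}, a wall through both points contains an arc of the stack. In that wall, the lines of faces at $u$ and at $u'$ share only the two faces beside this arc, since neither face is a bigon. A panel is a subtree, so if it meets both lines it contains one of these faces.

If $u$ and $u'$ were corners of a strip, then, being on a common wall, they would lie on a chain of its tube. One of them is an inner corner of that face, so this chain contains the arc $uu'$. Their indices would then differ by one, which does not happen in a strip.
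\end{proof}

\section{Completing the Proof of Theorem \ref{thm:mark}}

We order the ideal points, and mark a vertex when it has an earlier neighbor in its sheet. A local analysis counts the marked vertices. It also shows that a sheet has at most one local minimum, in the manner of combinatorial Morse theory \cite{BB}.

\subsection{Ordering the Ideal Points}
The blue bigons cut each chamber into a tree of \emph{rooms}. They cut each column at an ideal point into \emph{intervals}, which lie in distinct rooms. An interval is \emph{short} if it is a single square, which happens exactly at the interior vertices of strings. Otherwise it is \emph{long}. The \emph{points of a room} are the vertices of its polyhedra.

Choose a root room, and root $T$ at its chamber. The root room is the \emph{base} of its chamber. Every other chamber has a parent wall, and we choose as its base a room adjacent to that wall. A room other than a base has a parent bigon, leading toward the base. The string in that room containing this bigon is its \emph{parent string}.

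For an ideal point $v$, let $Q(v)$ be the chamber of $\lambda_v$ nearest the root. Let $Z(v)$ be the room of $Q(v)$ at $v$ nearest the base, and let $I(v)$ be its interval. Give $v$ class $1$ if it lies on the parent string of $Z(v)$. Otherwise give it class $2$ if $I(v)$ is long, and class $3$ if $I(v)$ is short.

Order the ideal points by the distance from $Q(v)$ to the root, then by the distance from $Z(v)$ to the base, then by class. Break remaining ties arbitrarily. The list assigned to $v$ consists of the twist regions of the bigons at the ends of $I(v)$. None of this depends on $J$.

Fix $v$, and write $Q$, $Z$, $I$ for $Q(v)$, $Z(v)$, $I(v)$. Let $W^+$ be the parent wall of $Q$, if there is one. Points on $W^+$ are earlier than $v$. Since $v$ is not on $W^+$, no bigon at $v$ meets $W^+$. So $W^+$ and the base both lie on the same side as $Z$ of each bigon of $Q$ at $v$. The \emph{partners} of $v$ are the other vertices of the bigons at the ends of $I$.

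\begin{lem}\label{lem:room}
Let $u$ be earlier than $v$, and suppose $\lambda_u$ meets $\lambda_v$. Then $Q\in\lambda_u$. If $u$ and $v$ are points of a room $Z'\ne Z$ of $Q$, then $u$ is a partner of $v$.
\end{lem}

\begin{proof}
Both $Q(u)$ and $Q$ lie on the path from a common node to the root, and $Q(u)$ is at least as near the root. So $Q\in\lambda_u$. A bigon at an end of $I$ separates $Z'$ from $Z$. If $u$ is not on it, then every room of $Q$ at $u$ lies beyond it. Then $u$ is not on $W^+$, so $Q(u)=Q$, and $Z(u)$ is farther from the base than $Z$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:string}
Suppose $I$ is long, and let $S$ be a string in $Z$ with an interior vertex earlier than $v$. If $v$ is not on $S$, then every vertex of $S$ is earlier than $v$. If $v$ is on $S$, then every point of $Z$ earlier than $v$ is on $S$.
\end{lem}

\begin{proof}
Among the walls bounding $Q$, all vertices of $S$ lie on the same two. If one of these is $W^+$, then $v$ is not on $S$ and we are done. Otherwise $Q(u)=Q$ for each vertex $u$ of $S$.

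An interior vertex of $S$ lies on no other string in $Z$. So if $S$ were not the parent string, such a vertex $u$ would have $Z(u)=Z$ and class $3$, and would be later than $v$. Thus $S$ is the parent string. Its vertices have class $1$, or have rooms nearer the base.

The rooms adjacent to $W^+$ form a subtree containing the base, and the bigons between them meet $W^+$. So $Z$ is not one of them. Hence each point $u$ of $Z$ off $S$ has $Z(u)=Z$ and class at least $2$. Both statements follow.
\end{proof}

\subsection{The Marked Vertices}
The \emph{pieces} of $\tilde R_J$ are the strips and the copies of panels, the latter truncated along chords at closed regions. The corners of a piece lie at distinct ideal points. A piece with a corner at $v$ is \emph{active} at $v$ if it has a corner earlier than $v$. We mark a vertex $\xi$ over $v$ if some piece around $\xi$ is active. The pieces around $\xi$ are arranged in a line, and consecutive ones share a side.

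\begin{lem}\label{lem:local}
This marking satisfies Theorem \ref{thm:mark}(2). Moreover:
\begin{itemize}
\item[$(*)$] if a side $vu$ separates two active pieces around $\xi$, then $u$ is earlier than $v$.
\end{itemize}
\end{lem}

\begin{proof}
Index each tube through $v$ so that $v=v_0$. Call it \emph{near} if $P_\rho\subset Z$ for some $\rho$ with $-n-1\le\rho\le0$. In that case call $v_\rho,\dots,v_{\rho+n+1}$ its \emph{visible} points. In this proof we reverse the indexing of a tube when convenient.

\emph{Step 1: the active pieces.} Let a piece have corners at $v$ and at an earlier point $u$. If $u$ is a partner, then by Lemma \ref{lem:stack} the piece is a panel with side $vu$. Otherwise we claim that one of the following holds.
\begin{enumerate}
\item[(a)] The piece is a panel adjacent to $Z$.
\item[(b)] The piece is a panel, $u$ and $v$ lie on one of its chains, the tube of this chain is near, and $u$ is visible.
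\item[(c)] The piece is a strip of a near tube, and either $u$ is visible, or $\rho=0$ and $W^+=W_1$.
\end{enumerate}

A panel in a wall bounding $Q$ is adjacent to a single room of $Q$. This room is $Z$ by Lemma \ref{lem:room}, giving (a). For a panel in any other wall, $\lambda_u\cap\lambda_v$ contains that wall and $Q$, so it contains a second, adjacent wall. By Lemma \ref{lem:overlap}, $u$ and $v$ lie on a chain. By \eqref{eq:lines}, $Q$ is a chamber $Q_\rho$ of its tube, and $u$ and $v$ are among the vertices $v_\rho,\dots,v_{\rho+n+1}$ of $P_\rho$. Lemma \ref{lem:room} gives $P_\rho\subset Z$, and so (b) holds.

For a strip, let $Q_k$ be the chamber of its tube nearest the root. If $Q_k\notin\lambda_v$, we may assume $k>0$. Then $Q=Q_0$ and $W^+=W_1$, and $P_0\subset Z$ because $P_0$ meets $W^+$. If $Q_k\in\lambda_v$, then also $Q_k\in\lambda_u$, since otherwise $Q(u)$ would be farther from the root than $Q$. The indices of $u$ and $v$ do not differ by $n+1$. So \eqref{eq:lines} and Lemma \ref{lem:room} apply as before, and (c) holds.

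\emph{Step 2: $I$ is short.} There is just one near tube, and $1-n\le\rho\le-2$. The partners are $v_{\pm1}$.

Suppose its region is zipped. Then each active piece contains one of $f_{-n},\dots,f_0$, or is glued to such a piece along a side from $v$ to an earlier partner. In each copy these $n+1$ faces belong to distinct vertices, two longitudinal and $n-1$ meridional.

Suppose its region is closed. As $v_{\pm n}$ are not visible, only the two strips of this tube at $v$ can be active, and they belong to distinct vertices. In both cases the count and $(*)$ follow.

\emph{Step 3: $I$ is long.} On each side of $I$ there is one panel adjacent to $Z$ whose corner at $v$ is not inner. Call these two panels \emph{main}. If $I$ has no ends, no other piece can be active and we are done.

Otherwise consider one end of $I$. The grid shows that it accounts for exactly two near tubes. Index the first so that $P_{-1}$ contains the last square of $I$; the partner is then $v_1$. Index the second, written with primes, so that $P'_0$ contains the preceding square; then $v'_1=v_{-1}$. The faces $f_0$ and $f'_0$ lie in the two main panels. The only further panel of type (a) at this end contains $f_{-1}$.

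Suppose the region at this end is zipped. By Step 1, an active piece at this end contains some $f_i$ with $-n\le i\le0$, or contains some $f'_i$ with $-n<i\le0$, or is glued to some $f_i$ along $vv_1$ with $v_1$ earlier than $v$. The piece of $f_{-n}$ is active only if $v_{-1}$ is earlier, and it is glued to $f_0'$ along $vv_{-1}$. So it lies on the vertex of a main panel.

The faces $f_i$ and $f'_i$ with $-n<i<0$ are glued in pairs along $vv_1'$, and give $n-1$ meridional vertices in each copy. If the piece of such an $f'_i$ is active, then one of $v'_1,\dots,v'_{n-1}$ is earlier than $v$. By Lemma \ref{lem:string}, applied to the string of $P_0'$, so is $v_1'$. Thus $(*)$ holds for all sides at this end.

Suppose the region at this end is closed. Since $v_{-n}$ and $v'_{-n}$ are not visible, the only active pieces here, other than main panels, are strips. Each is glued to a main panel along $vv_n$ or $vv_n'$. Drop the primes, and suppose such a strip is active while $v_n$ is not earlier than $v$. It remains to show that no other piece around this vertex is active.

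We have $W^+\ne W_1$, as $W_1$ contains $v_n$. So the earlier corner of the strip is visible, and must be $v_2$ or $v_{n-2}$. This is an interior vertex of the string $S$ of $P_\rho$, where $\rho\in\{-1,0\}$. If $\rho=0$, Lemma \ref{lem:string} would make $v_n$ earlier. So $\rho=-1$, and by the same lemma every point of $Z$ earlier than $v$ is one of $v_1,\dots,v_{n-1}$.

These points have been cut off the main panel, so it is not active. If the piece at its other end were active, then by what we have shown there would be an earlier point which is a corner of the main panel or an interior vertex of another string in $Z$. Neither is possible. This proves $(*)$.

In Step 3 every marked longitudinal vertex contains a copy of a main panel, so there are at most four. Each zipped end gives at most $2(n-1)$ marked meridional vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mark}]
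Work in the universal cover of a sheet, which is a tree of pieces. Its vertices inherit the marking and property $(*)$. Suppose $\xi_0$ is unmarked. Let $\Pi_0,\Pi_1,\dots$ be a path of pieces without backtracking, with $\Pi_0$ at $\xi_0$. Let $E_i$ be the side between $\Pi_{i-1}$ and $\Pi_i$.

We show by induction that the earlier endpoint $\xi$ of $E_i$ is the earliest corner of $\Pi_i$. This is clear if $\xi=\xi_0$. Otherwise let $\Pi_j$ be the first piece of the path at $\xi$, so $j<i$. It has a corner earlier than $\xi$, namely $\xi_0$ if $j=0$, and an endpoint of $E_j$ if $j>0$. The other endpoint of $E_i$ is later than $\xi$. So by $(*)$ the piece $\Pi_i$ is not active at $\xi$, which completes the induction.

Any vertex other than $\xi_0$ is reached by such a path. It has an earlier corner in the first piece where it appears, so it is marked. Hence the universal cover of a sheet has at most one unmarked vertex, for every choice of root and of tie-breaking.

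Now let $v$ be any ideal point. Take as root a room containing a long interval at $v$, and break ties so that $v$ is earliest of all. Then every vertex over $v$ is unmarked, so the universal cover has at most one such vertex. Thus its vertices lie over distinct ideal points. In particular the covering is trivial, and the sheet is a plane. With Lemma \ref{lem:local}, this proves the theorem.
\end{proof}

\end{document}
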